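\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{defin}[mydef]{Definition}
\newtheorem{example}[mydef]{Example}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{fact}[mydef]{Fact}

\newcommand{\Set}{\operatorname{\bf Set}}
\newcommand{\Mod}{\operatorname{\bf Mod}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\mon}{\mathfrak{C}}
\newcommand{\eps}{\varepsilon}

\title{Indiscernible sequences decide finite concreteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize the complete continuous theories, in a countable signature, whose category of models has a faithful functor to sets preserving directed colimits. The characterization rests on a continuity theorem: every functor to sets that preserves directed colimits is locally constant along indiscernible sequences. It follows that the models of the theory of a tracial von Neumann algebra form an abstract elementary class, up to equivalence of categories, if and only if the algebra is atomic. For a $C^\ast$-algebra this can happen only if it is commutative up to a finite-dimensional summand. We also answer a question of Chen and Trindade on Banach spaces and metric spaces.
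\end{abstract}

\maketitle

\section{Introduction}

This paper determines, for every complete continuous theory $T$ in a countable signature, whether the category $\Mod(T)$ of its models and elementary embeddings is \emph{finitely concrete}, that is, whether it has a faithful functor to $\Set$ that preserves directed colimits. Abstract elementary classes (AECs) are finitely concrete, and so are the categories of models of classical first-order theories. A failure of finite concreteness therefore shows that no choice of underlying sets and signature makes $T$ discrete. We call a functor \emph{finitary} if it preserves directed colimits. Our criterion comes from a description of the elements of all finitary functors $\Mod(T)\to\Set$, faithful or not.

The problem originates with Lieberman, Rosick\'y and Vasey \cite{LRV}. Building on Henry's computation of the finitary functors on sets and injections \cite{Hen}, they showed that Hilbert spaces with injective contractions are not finitely concrete, and transferred this to Banach spaces, complete metric spaces and commutative $C^\ast$-algebras. Chen and Trindade \cite{CT} settled the case of isometries, proving that finitary functors are essentially constant on infinite-dimensional Hilbert spaces. Abbadini \cite{Abb} gave a direct proof for the dual of compact Hausdorff spaces. Each of these arguments uses the geometry of one category, and reaches others only by mapping that category into them.

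One might expect the dividing line to be connectedness of the models. It is not: the theory of a circle is finitely concrete, and so are the theories of $\mathbb{R}$-trees (Example~\ref{ex-trees}). What distinguishes the sphere of a Hilbert space from a circle is that one can cross it in short steps, each of which is the start of an \emph{indiscernible sequence}. We show that this accounts for every failure of finite concreteness.

To be specific, let $A$ be a separable model, $U$ a finitary functor and $x\in UA$. Our main result, Theorem~\ref{thm-main}, provides a finite tuple $\bar a$ in $A$ and $\eps>0$ such that, for every indiscernible sequence $f_0,f_1,\dots$ of embeddings of $A$ into a large saturated model,
$$d(f_0\bar a,f_1\bar a)<\eps\quad\Longrightarrow\quad Uf_0(x)=Uf_1(x).$$
No stability, categoricity or definability is assumed. Conversely, every invariant equivalence relation on embeddings with this continuity property comes from an element of a finitary functor (Theorem~\ref{thm-class}). Hence $\Mod(T)$ is finitely concrete if and only if no two distinct embeddings of a separable model are joined by arbitrarily fine chains of such steps (Theorem~\ref{thm-crit}).

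The criterion is easy to apply. For a tracial von Neumann algebra $A$, the category $\Mod(\Th(A))$ is finitely concrete, or equivalent to an AEC, exactly when $A$ is atomic (Theorem~\ref{thm-vn}). For a $C^\ast$-algebra, either property forces $A$ to be the direct sum of a commutative algebra and a finite-dimensional one, and the converse holds for unital algebras of real rank zero (Theorem~\ref{thm-cstar}). So no $\mathrm{II}_1$ factor and no infinite-dimensional simple $C^\ast$-algebra has a finitely concrete theory. The main theorem also covers classes with ordinary embeddings as morphisms. On Banach spaces, metric spaces, probability algebras, tracial von Neumann algebras and unital $C^\ast$-algebras, any two parallel embeddings are identified by all finitary functors after a further embedding (Theorem~\ref{thm-trivial}). This recovers the theorem of \cite{CT} and answers the question that closes that paper.

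The notion of support that we use is taken from \cite{Hen} and \cite{LRV}. The proofs in \cite{LRV} and \cite{CT} show that supports are closed under intersection, and then count. For a general theory we have no least supports to count. Instead, we express the failure of support by a condition that survives ultraproducts, and use it to build a chain of models whose colimit is not preserved. The passage between indiscernible sequences and types over models is the familiar one from the theory of Lascar strong types \cite{Las}. Hanson \cite{Han} studies a related question about intersecting supports in arbitrary theories, though we do not need his results.

\section{Finitary functors and indiscernibles}\label{sec-prelim}

Our reference for continuous logic is \cite{BBHU}; for operator algebras as metric structures, see \cite{FHS} and \cite{FHL}. Signatures are countable and may be many-sorted, and structures are complete. Classical logic is the case of a $\{0,1\}$-valued metric. For finite tuples we write $d(\bar b,\bar c)=\max_i d(b_i,c_i)$ and $d(\bar b,K)=\max_i d(b_i,K)$. We fix a nonprincipal ultrafilter $\cu$ on $\mathbb{N}$.

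The following setting covers both elementary and ordinary embeddings. A \emph{partial isomorphism} is a map between subsets of structures that preserves the values of quantifier-free formulas.

\begin{defin}\label{def-am}
An \emph{amalgamation class} is the class $\ck$ of models of a $\sup\inf$-theory, subject to two conditions:
\begin{enumerate}
\item any two members of $\ck$ embed in a third;
\item for every partial isomorphism $e$ from a subset of $B\in\ck$ into $C\in\ck$, there are $D\in\ck$ and embeddings $i:B\to D$, $j:C\to D$ with $je=i$ on the domain of $e$.
\end{enumerate}
We regard $\ck$ as a category whose morphisms are the embeddings.
\end{defin}

\begin{example}\label{ex-am}\
\begin{enumerate}
\item\label{ex-am-1} If $T$ is complete, then $\Mod(T)$ becomes an amalgamation class once we add predicates for a countable dense set of formulas. Embeddings are then elementary, and quantifier-free types are complete types. We always treat $\Mod(T)$ in this way.
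\item\label{ex-am-2} The following are amalgamation classes: Hilbert spaces; Banach spaces; complete metric spaces of diameter at most $1$; tracial von Neumann algebras; abelian tracial von Neumann algebras (equivalently, probability algebras); nonzero unital $C^\ast$-algebras; and nonzero commutative unital $C^\ast$-algebras. Each is closed under substructures, and the amalgams are the usual ones. For $C^\ast$-algebras, see \cite{Ped}.
\end{enumerate}
\end{example}

An amalgamation class is closed under ultraproducts. Its directed colimits are completions of unions, and each member is the directed colimit of separable members. A member $L$ is \emph{existentially closed} (e.c.) if every formula $\inf_{\bar y}\varphi(\bar y,\bar b)$, with $\varphi$ quantifier-free and $\bar b$ in $L$, has the same value in $L$ as in each extension of $L$ in $\ck$. We use two standard properties.

\begin{fact}\label{fact-ec}
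Every separable member of $\ck$ embeds in a separable e.c.\ member. If $L\subseteq D$ are separable members of $\ck$ and $L$ is e.c., then $D$ embeds over $L$ into the ultrapower $L^{\cu}$.
\end{fact}

We work in a monster model $\mon\in\ck$. Here \emph{small} means of cardinality less than a fixed, sufficiently large cardinal, chosen so that countable products of small sets are small. Every small member of $\ck$ embeds in $\mon$, and every partial isomorphism between small subsets of $\mon$ extends to an automorphism. Consequently, a small extension in $\ck$ of a small $B\subseteq\mon$ can be embedded in $\mon$ over $B$. We write $G=\Aut(\mon)$, and $G_K$ for the pointwise stabilizer of $K$.

An embedding $f:A\to\mon$ is viewed as a tuple indexed by $A$. \emph{Type} means quantifier-free type, and $\equiv_K$ denotes equality of types over $K$. Thus, for small $A$ and $K$, we have $f\equiv_K g$ if and only if $g=\sigma f$ for some $\sigma\in G_K$. A sequence of embeddings is \emph{indiscernible} if all its increasing finite subsequences of a given length have the same type.

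\begin{defin}\label{def-step}
Let $A\in\ck$ be separable, let $\bar a$ be a finite tuple in $A$, and let $\eps>0$. A pair $(f_0,f_1)$ of embeddings $A\to\mon$ is an \emph{$(\bar a,\eps)$-step} if it begins an indiscernible sequence $(f_n)_{n<\omega}$ and $d(f_0\bar a,f_1\bar a)<\eps$. We write $\approx_{\bar a,\eps}$ for the equivalence relation generated by these steps. Two embeddings $f,g$ are \emph{linked} if $f\approx_{\bar a,\eps}g$ for all $\bar a$ and $\eps$.
\end{defin}

These relations depend only on the type of the pair, and not on the choice of $\mon$. Steps can also be described by means of nearby models.

\begin{lem}\label{lem-step}
Let $A$ be separable and let $f,g:A\to\mon$.
\begin{enumerate}
\item\label{lem-step-1} If $(f,g)$ is an $(\bar a,\eps)$-step, there is a separable e.c.\ $N\subseteq\mon$ with $f\equiv_N g$ and $d(f\bar a,N)<\eps$.
\item\label{lem-step-2} Suppose that $\ck=\Mod(T)$. If $N\prec\mon$ is small, $f\equiv_N g$ and $d(f\bar a,N)<\eps/2$, then $f\approx_{\bar a,\eps}g$.
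\end{enumerate}
\end{lem}
\begin{proof}
(1) By compactness there is an indiscernible sequence $(g_\alpha)$ of length $(2^{\aleph_0})^+$ whose increasing pairs have the type of $(f,g)$. Choose a separable e.c.\ $N'\subseteq\mon$ containing $g_0[A]$. The embeddings of $A$ have at most $2^{\aleph_0}$ types over $N'$, so $g_\alpha\equiv_{N'}g_\beta$ for some $0<\alpha<\beta$. Moreover, $d(g_\alpha\bar a,N')\le d(g_\alpha\bar a,g_0\bar a)<\eps$. Let $N$ be the image of $N'$ under an automorphism taking $(g_\alpha,g_\beta)$ to $(f,g)$.

(2) Let $r$ be a global coheir of the type of $f$ over $N$, and let $h_n$ realize $r$ over $N,f,g,h_0,\dots,h_{n-1}$. Since $r$ is $G_N$-invariant, both $f,h_0,h_1,\dots$ and $g,h_0,h_1,\dots$ are indiscernible. All their terms have the same type over $N$, so any two are at distance less than $\eps$ on $\bar a$. Hence $(f,h_0)$ and $(g,h_0)$ are $(\bar a,\eps)$-steps.
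\end{proof}

\section{Supports}\label{sec-main}

Throughout this section, $\ck$ is an amalgamation class, $U:\ck\to\Set$ is finitary, $A\in\ck$ is separable, and $x\in UA$. We abbreviate $Uf(x)$ to $f(x)$. The group $G$ acts on $U\mon$, and $(\sigma f)(x)=\sigma(f(x))$. In particular, whether $f(x)=g(x)$ depends only on the type of the pair $(f,g)$.

The next definition adapts \cite[Definition 8]{LRV} to the monster model.

\begin{defin}
An element of $U\mon$ is \emph{supported} on $K\subseteq\mon$ if it is fixed by $G_K$.
\end{defin}

\begin{remark}\label{rmk-supp}
If $K\subseteq\mon$ belongs to $\ck$, then every element in the image of $UK\to U\mon$ is supported on $K$.
\end{remark}

Since $U$ is arbitrary, there is no reason for the statement ``$f(x)$ is not supported on $K$'' to pass to ultraproducts. We replace it by a stronger statement that mentions only types.

\begin{defin}\label{def-cert}
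Let $p,q,f:A\to\mon$ be embeddings, and let $K\subseteq\mon$ be a small member of $\ck$, with inclusion map $\iota_K$. A \emph{$(p,q)$-certificate} for $(f,K)$ consists of embeddings $s:K\to\mon$ and $f',f'':A\to\mon$ such that
\begin{enumerate}
\item[(C1)] $(s,f)\equiv(\iota_K,f)$;
\item[(C2)] $f'\equiv_{s[K]}f$;
\item[(C3)] $f''\equiv_K f'$;
\item[(C4)] $(f',f'')\equiv(p,q)$.
\end{enumerate}
\end{defin}

\begin{lem}\label{lem-cert}
If $p(x)\neq q(x)$ and $(f,K)$ has a $(p,q)$-certificate, then $f(x)$ is not supported on $K$.
\end{lem}
\begin{proof}
Suppose that $y=f(x)$ is supported on $K$. By (C1), some $\sigma\in G$ extends $s$ and satisfies $\sigma f=f$. It fixes $y$, so $G_{s[K]}=\sigma G_K\sigma^{-1}$ fixes $y$ too. By (C2), $f'(x)=y$. By (C3), $f''=\rho f'$ for some $\rho\in G_K$, so $f''(x)=\rho y=y$. Now (C4) gives $p(x)=q(x)$, a contradiction.
\end{proof}

\begin{lem}\label{lem-ultra}
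Let $B_m\subseteq\mon$, for $m\in\mathbb{N}$, be small members of $\ck$. Suppose that, for $\cu$-almost all $m$, the pair $(f_m,K_m)$ has a $(p,q)$-certificate, and that $B_m$ contains $K_m$ and the images of all the maps involved. Embed $\prod_\cu B_m$ in $\mon$ in any way. Let $K=\prod_\cu K_m$, and let $f(a)$ be the class of $(f_m(a))_m$. Then $(f,K)$ has a $(p,q)$-certificate.
\end{lem}
\begin{proof}
Define $s,f',f''$ coordinatewise. Each of (C1)--(C4) is a family of equalities between values of quantifier-free formulas, so {\L}o\'s's theorem applies.
\end{proof}

The following lemma is the heart of the argument. Inside an ultrapower of any e.c.\ structure near $f$, it finds a substructure that is still near $f$ and has a certificate of a \emph{prescribed} kind.

\begin{lem}\label{lem-descent}
Let $p,q,f:A\to\mon$, and let $N,L\subseteq\mon$ be separable and e.c., with
$$p\equiv_N q,\qquad d(p\bar a,N)<\eps,\qquad d(f\bar a,L)<\delta.$$
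Let $B\subseteq\mon$ be a small member of $\ck$ containing $L$ and $f[A]$, and embed $B^\cu$ in $\mon$ over $B$. Then there is a separable e.c.\ $K\subseteq L^\cu$ such that $d(f\bar a,K)<2\delta+\eps$ and $(f,K)$ has a $(p,q)$-certificate.
\end{lem}
\begin{proof}
After applying an automorphism to $(p,q,N)$, we may assume that $p=f$. Let $D\subseteq\mon$ be a separable member of $\ck$ containing $L$, $N$, $f[A]$ and $q[A]$. By Fact~\ref{fact-ec}, there is an embedding $e:D\to L^\cu$ over $L$. Put
$$K=e[N],\qquad f'=ef,\qquad f''=eq.$$
Then $K$ is separable and e.c., and (C3) and (C4) hold because $e$ is an embedding. Since $e$ fixes $L$, we have $f'\equiv_L f$. It follows that $d(f\bar a,f'\bar a)<2\delta$, and hence that $d(f\bar a,K)<2\delta+\eps$.

It remains to construct $s$. Write $B'=B^\cu$, and embed $(B')^\cu$ in $\mon$ over $B'$. An element $c\in K$ is represented by a sequence $(c_m)$ in $L$. Since $L\subseteq B'$, the same sequence represents an element $s(c)$ of $(B')^\cu$. For every quantifier-free $\varphi$, every $\bar c$ in $K$ and every $\bar b$ in $B'$, we have
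$$\varphi(s\bar c,\bar b)=\lim_{m\to\cu}\varphi(\bar c_m,\bar b).$$
When $\bar b$ lies in $B$, the right side equals $\varphi(\bar c,\bar b)$. So $s$ is an embedding and (C1) holds. Both $f[A]$ and $f'[A]$ lie in $B'$, and $f\equiv_L f'$. Therefore, for any tuple $\bar u$ in $A$, the right side is the same for $\bar b=f\bar u$ as for $\bar b=f'\bar u$. This is (C2).
\end{proof}

\begin{thm}\label{thm-main}
Let $\ck$ be an amalgamation class and $U:\ck\to\Set$ a finitary functor. For every separable $A\in\ck$ and $x\in UA$, there are a finite tuple $\bar a$ in $A$ and $\eps>0$ such that $f(x)=g(x)$ whenever $f\approx_{\bar a,\eps}g$.
\end{thm}
\begin{proof}
Choose finite tuples $\bar a_0\subseteq\bar a_1\subseteq\cdots$ whose union is dense in every sort of $A$. If the conclusion fails, then for each $k$ there is an $(\bar a_k,3^{-k-1})$-step $(p_k,q_k)$ with $p_k(x)\neq q_k(x)$. By Lemma~\ref{lem-step}(\ref{lem-step-1}), there is a separable e.c.\ $N_k$ with $p_k\equiv_{N_k}q_k$ and $d(p_k\bar a_k,N_k)<3^{-k-1}$.

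For $k\le m$, a \emph{tower from $k$ to $m$} consists of an embedding $f:A\to\mon$ and small members $K_k\subseteq\dots\subseteq K_m\subseteq\mon$ of $\ck$, such that $K_k$ is separable and e.c., and for $k\le j\le m$,
$$d(f\bar a_j,K_j)<3^{-j}\quad\text{and}\quad (f,K_j)\text{ has a $(p_j,q_j)$-certificate.}$$
We fix $m$ and construct towers by downward induction on $k$. For $k=m$, take $f=p_m$ and $K_m=N_m$. A certificate is given by $s=\iota_{N_m}$, $f'=p_m$ and $f''=q_m$.

Suppose that $f,K_{k+1},\dots,K_m$ is a tower from $k+1$ to $m$. Let $B\subseteq\mon$ be a small member of $\ck$ containing the tower and its certificates, and embed $B^\cu$ in $\mon$ over $B$. By Lemma~\ref{lem-ultra}, each $(f,K_j^\cu)$ has a $(p_j,q_j)$-certificate. The distance bounds persist, because $K_j\subseteq K_j^\cu$. Apply Lemma~\ref{lem-descent} to $p_k,q_k,N_k$ and $L=K_{k+1}$, with $\bar a=\bar a_k$ and $\delta=\eps=3^{-k-1}$. It gives a separable e.c.\ $K\subseteq K_{k+1}^\cu$ such that $d(f\bar a_k,K)<3^{-k}$ and $(f,K)$ has a $(p_k,q_k)$-certificate. Thus $f,K,K_{k+1}^\cu,\dots,K_m^\cu$ is a tower from $k$ to $m$.

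Now choose, for each $m$, a tower from $0$ to $m$, and take the ultraproduct over $m$. The kind of certificate at level $j$ does not depend on $m$. So Lemma~\ref{lem-ultra} yields an embedding $f:A\to\mon$ and an infinite chain $K_0\subseteq K_1\subseteq\cdots\subseteq\mon$ in $\ck$ such that, for every $j$, we have $d(f\bar a_j,K_j)\le 3^{-j}$ and $(f,K_j)$ has a $(p_j,q_j)$-certificate.

Let $K$ be the closure of $\bigcup_jK_j$, which is the colimit of the chain. The distance bounds show that $f[A]\subseteq K$, so $f(x)$ is in the image of $UK$. As $U$ is finitary, $f(x)$ is in the image of some $UK_j$. By Remark~\ref{rmk-supp}, it is supported on $K_j$. This contradicts Lemma~\ref{lem-cert}.
\end{proof}

\begin{cor}\label{cor-linked}
If $f,g:A\to\mon$ are linked, then $Uf=Ug$ for every finitary $U$. In particular, an amalgamation class with two distinct linked embeddings is not finitely concrete.
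\end{cor}

\section{The criterion}\label{sec-crit}

We now take $\ck=\Mod(T)$, with $T$ complete, and show that Theorem~\ref{thm-main} is exact. Every element of $U\mon$ comes from a separable model. So the next result describes all the $G$-orbits that occur in the sets $U\mon$, as $U$ ranges over finitary functors.

\begin{thm}\label{thm-class}
Let $A$ be a separable model of $T$, and let $E$ be a $G$-invariant equivalence relation on the elementary embeddings $A\to\mon$. The following are equivalent:
\begin{enumerate}
\item There are a finitary $U:\Mod(T)\to\Set$ and $x\in UA$ such that $f\mathrel{E}g$ if and only if $f(x)=g(x)$.
\item $E$ contains $\approx_{\bar a,\eps}$ for some finite $\bar a$ in $A$ and some $\eps>0$.
\end{enumerate}
\end{thm}
\begin{proof}
That (1) implies (2) is Theorem~\ref{thm-main}. Assume (2). By invariance, $E$ is given by a set of types of pairs. It therefore defines an equivalence relation on the embeddings of $A$ into any model of $T$.

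For a model $N$, let $S(N)$ be the set of types over $N$ of those embeddings $f$ of $A$ into elementary extensions of $N$ that satisfy $d(f\bar a,N)<\eps/2$. We observe that
\begin{equation}\label{eq-same}
\text{any two realizations of the same member of $S(N)$ are $E$-related.}
\end{equation}
Indeed, they have the same type over a separable $N_0\prec N$ with $d(f\bar a,N_0)<\eps/2$. We can copy them, together with $N_0$, into $\mon$, where Lemma~\ref{lem-step}(\ref{lem-step-2}) applies.

Call $r,r'\in S(N)$ equivalent if they have $E$-related realizations in some elementary extension of $N$. By (\ref{eq-same}) and amalgamation, the choice of realizations is irrelevant, so this is an equivalence relation. Let $UN$ be the set of its classes. Given $j:N\to N'$ and $r\in S(N)$, every extension of $j(r)$ to a type over $N'$ lies in $S(N')$, and by (\ref{eq-same}) all such extensions are equivalent. Sending the class of $r$ to their class defines an injection $Uj$, and this makes $U$ a functor.

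Suppose that $N$ is the closure of a directed union of models $N_i$. The inequality defining $S(N)$ is strict, so each $r\in S(N)$ restricts to a member of some $S(N_i)$. Thus $UN$ is the union of the images of the $UN_i$. Since all the maps are injective, it is their colimit.

Finally, let $x\in UA$ be the class of the type of the identity of $A$. For any model $N$ and any $f:A\to N$, the element $f(x)$ is the class of the type of $f$ over $N$. So, for $f,g:A\to N$, we have $f(x)=g(x)$ exactly when $f\mathrel{E}g$.
\end{proof}

\begin{thm}\label{thm-crit}
Let $T$ be a complete continuous theory in a countable signature. Then $\Mod(T)$ is finitely concrete if and only if no two distinct elementary embeddings of a separable model into $\mon$ are linked.
\end{thm}
\begin{proof}
The condition is necessary by Corollary~\ref{cor-linked}. Suppose that it holds. Let $A$ range over a set of representatives of the separable models, $\bar a$ over finite tuples in $A$, and $\eps$ over positive reals. Let $U$ be the coproduct of the functors constructed above for the relations $\approx_{\bar a,\eps}$. It is finitary, since colimits commute with coproducts.

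Given distinct $f,g:M\to N$, choose a representative $A$ and $e:A\to M$ with $fe\neq ge$. The pair $(fe,ge)$ has the type of a pair in $\mon$, so $fe\not\approx_{\bar a,\eps}ge$ for some $\bar a$ and $\eps$. The distinguished element $x$ of the corresponding summand satisfies $fe(x)\neq ge(x)$. Hence $Uf\neq Ug$.
\end{proof}

\begin{remark}
Let $T$ be classical and $\eps<1$. Then $f\approx_{\bar a,\eps}g$ says that $f\bar a=g\bar a$ and that $f$ and $g$ have the same Lascar strong type over this tuple. By Theorem~\ref{thm-class}, an element of $U\mon$ is therefore always fixed by the Lascar strong automorphisms over some finite tuple. This extends the finite support property proved for pure sets in \cite{Hen} to all countable first-order theories.
\end{remark}

\begin{example}\label{ex-trees}\
\begin{enumerate}
\item If $T$ has a compact model, then all indiscernible sequences are constant, and the usual underlying set functor is finitary. For the circle, the maps $f\mapsto f(x)$ are not locally constant. So Theorem~\ref{thm-main} cannot be improved to ordinary local constancy.
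\item Let $T$ be the complete theory of a pointed $\mathbb{R}$-tree of bounded radius with more than one point. Its models are complete $\mathbb{R}$-trees \cite{CH}. Let $UM$ be the set of points of $M$ that lie strictly between two others. This set is dense, so $U$ is faithful. Suppose that $M$ is the closure of a directed union of models $M_i$, and that $x$ lies strictly between $b$ and $c$. Then $x$ also lies strictly between any $b',c'$ sufficiently close to $b,c$. We can choose $b',c'$ in some $M_i$, and then $x\in UM_i$. So $\Mod(T)$ is finitely concrete, although all models are geodesic spaces.
\end{enumerate}
\end{example}

\section{Operator algebras and other examples}\label{sec-ex}

To apply the preceding results, we need only exhibit linked embeddings. We first do so for the classes of Example~\ref{ex-am}(\ref{ex-am-2}), and then for the theories of individual operator algebras.

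\begin{lem}\label{lem-average}
Let $\ck$ be the class of Hilbert spaces, Banach spaces, complete metric spaces of diameter at most $1$, tracial von Neumann algebras, or abelian tracial von Neumann algebras. Then any two embeddings $f,g$ of a separable $A\in\ck$ into $\mon$ are linked.
\end{lem}
\begin{proof}
Suppose first that $f=h_0$ and $g=h_1$ for an indiscernible sequence $(h_m)$, with images in a small $B$. Give $B^n$ the average of the $n$ inner products, norms, metrics or traces. The diagonal $B\to B^n$ is an embedding, so we may place $B^n$ in $\mon$ over $B$. An $n$-tuple of embeddings $A\to B$ is an embedding $A\to B^n$, and the type of a tuple in $B^n$ is determined by the types of its $n$ coordinates. Hence, for each $k<n$, the sequence
$$(\underbrace{g,\dots,g}_{k},h_m,f,\dots,f),\qquad m<\omega,$$
is indiscernible. At $a\in A$, its first two terms are at distance at most $n^{-1/2}d(fa,ga)$. These $n$ steps lead from $f$ to $g$. As $n$ is arbitrary, $f$ and $g$ are linked.

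In general, take a small $B$ containing $f[A]$ and $g[A]$, and adjoin to it independent copies $h_m[A]$ of $A$. Use the orthogonal sum for Hilbert spaces, the $\ell^1$-sum for Banach spaces, the disjoint union at distance $1$ for metric spaces, and the tensor product for von Neumann algebras. Then $f,h_0,h_1,\dots$ and $g,h_0,h_1,\dots$ are indiscernible, so $f$ and $g$ are both linked to $h_0$.
\end{proof}

\begin{lem}\label{lem-cstar}
In the class of unital $C^\ast$-algebras, any two embeddings $f,g$ of a separable $A$ into $\mon$ are linked. In the class of commutative unital $C^\ast$-algebras, they are linked if and only if they agree on projections.
\end{lem}
\begin{proof}
We first show that, in both classes,
\begin{equation}\label{eq-close}
d(f\bar a,g\bar a)<\eps\quad\text{implies}\quad f\approx_{\bar a,\eps}g.
\end{equation}
Let $B$ be small and contain both images, and place $\ell^\infty(\mathbb{N},B)$ in $\mon$ over the constant sequences. Let $h_n$ be the embedding whose first $n$ coordinates are $g$ and whose other coordinates are $f$. The coordinates of an increasing $r$-tuple of the $h_n$ run through all patterns $(f,\dots,f,g,\dots,g)$ of length $r$, except possibly $(g,\dots,g)$. That pattern has the same type as $(f,\dots,f)$. Since norms are computed as suprema over coordinates, $(h_n)$ is indiscernible. So $(f,h_1)=(h_0,h_1)$ is an $(\bar a,\eps)$-step. The pair $(g,h_1)$ has coordinates $(g,g)$ and $(g,f)$. It thus has the type of the step obtained by interchanging $f$ and $g$ in this construction, and is a step too. This proves (\ref{eq-close}).

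In the first class, choose $\sigma\in G$ with $\sigma f=g$, and take $B$ to be $\sigma$-invariant. In a faithful representation of $B\rtimes_\sigma\mathbb{Z}$, the unitary implementing $\sigma$ is $e^{ih}$ for a bounded self-adjoint operator $h$. Place $C^\ast(B,h)$ in $\mon$ over $B$. The path $t\mapsto\Ad(e^{ith})f$ joins $f$ to $g$, so these are linked by (\ref{eq-close}).

In the commutative class, close projections are equal, so the functor taking an algebra to its set of projections is finitary. By Corollary~\ref{cor-linked}, linked embeddings agree on projections. Conversely, suppose that $f$ and $g$ agree on projections. Write $A=C(X)$ with $X$ compact metric, and $B=C(Y)$, and let $\phi,\psi:Y\to X$ be the surjections dual to $f,g$. For each $y$, the points $\phi(y)$ and $\psi(y)$ lie in the same component of $X$. Fix $\eta>0$. By compactness of $X$, there is $n$ such that the compact space
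$$Z=\{(y,x_0,\dots,x_n): x_0=\phi(y),\ x_n=\psi(y),\ d(x_k,x_{k+1})\le\eta\text{ for }k<n\}$$
projects onto $Y$. Place $C(Z\sqcup Z)$ in $\mon$ over $B$, and let $\chi_k:Z\to X$ be the coordinate maps. The maps
$$(\chi_0,\chi_0),\ (\chi_0,\chi_1),\ \dots,\ (\chi_0,\chi_n),\ (\chi_1,\chi_n),\ \dots,\ (\chi_n,\chi_n)$$
from $Z\sqcup Z$ to $X$ are all surjective, and consecutive ones are uniformly within $\eta$. Their duals form a chain of embeddings from $f$ to $g$. If $\eta$ is small enough, (\ref{eq-close}) applies to each consecutive pair.
\end{proof}

\begin{thm}\label{thm-trivial}
Let $\ck_0$ be one of the classes in Example~\ref{ex-am}(\ref{ex-am-2}). Let $\ck\subseteq\ck_0$ be a $\sup\inf$-axiomatizable class such that every member of $\ck_0$ embeds in a member of $\ck$. Let $f,g:A\to B$ be embeddings in $\ck$; in the case of commutative $C^\ast$-algebras, assume that they agree on projections. Then there is $j:B\to C$ in $\ck$ such that $U(jf)=U(jg)$ for every finitary $U:\ck\to\Set$.
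\end{thm}
\begin{proof}
The class $\ck$ is an amalgamation class, and a monster model for $\ck$ is also one for $\ck_0$. Choose it so that $B$ is small, and let $j:B\to\mon$ be an embedding. Each element of $UA$ comes from a separable member of $\ck$ contained in $A$. The restrictions of $jf$ and $jg$ to that member are linked, by the last two lemmas. Now apply Corollary~\ref{cor-linked}.
\end{proof}

Chen and Trindade ask, at the end of \cite{CT}, whether finitary functors on Banach spaces or on complete metric spaces, with isometric embeddings, must be essentially constant on the spaces that are not locally compact. In this form the answer is no. Send the Hilbertian (respectively, ultrametric) spaces to $\emptyset$ and all other spaces to a point. This is a finitary functor, because those subclasses are closed under subspaces and directed colimits.

The answer becomes yes on spaces that are rich enough. Call $B$ \emph{finitely injective} if every finitely generated member of the class embeds in $B$ and, for finitely generated $E\subseteq F$, every embedding $E\to B$ extends to $F$. Infinite-dimensional Hilbert spaces, the Urysohn sphere, and Banach spaces of universal disposition are examples. For Hilbert spaces, the next result is the main theorem of \cite{CT}.

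\begin{cor}\label{cor-const}
Let $\ck$ be a class in Example~\ref{ex-am}(\ref{ex-am-2}) other than the commutative $C^\ast$-algebras. Every finitary $U:\ck\to\Set$ is naturally isomorphic to a constant functor on the finitely injective members of $\ck$.
\end{cor}
\begin{proof}
Any $y\in UB$ comes from some $y_0\in UE$, with $E\subseteq B$ finitely generated. Set $\theta_B(y)=e(y_0)$, where $e:E\to\mon$ is any embedding. By Lemmas~\ref{lem-average} and \ref{lem-cstar} and Corollary~\ref{cor-linked}, this does not depend on $e$. It does not depend on $(E,y_0)$ either, since two choices are identified in a larger finitely generated substructure of $B$. So $\theta$ is a natural transformation from $U$ to the constant functor with value $U\mon$.

Let $B$ be finitely injective. Every element of $U\mon$ comes from a finitely generated structure, which embeds in $B$, so $\theta_B$ is onto. Suppose that $y_0,y_0'\in UE$ have the same image in $U\mon$, where $E\subseteq B$ is finitely generated. Then they have the same image in $UF$ for some finitely generated $F\supseteq E$. As $F$ embeds in $B$ over $E$, they have the same image in $UB$. So $\theta_B$ is injective.
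\end{proof}

We turn to complete theories of operator algebras, where inner automorphisms provide the steps. Below, $\|\cdot\|$ is the norm that defines the metric: the operator norm for a $C^\ast$-algebra, and the $2$-norm for a tracial von Neumann algebra. A \emph{contraction} is an element of operator norm at most $1$.

\begin{lem}\label{lem-inner}
Let $A$ be a $C^\ast$-algebra or a tracial von Neumann algebra, and let $c>0$. Suppose that, for every $k$, there are a contraction $a$ and commuting self-adjoint contractions $h_1,\dots,h_k$ in $A$ with $\|[h_m-h_n,a]\|\ge c$ for $m\neq n$. Then $\Mod(\Th(A))$ is not finitely concrete.
\end{lem}
\begin{proof}
By saturation, $\mon$ contains such an $a$ together with an infinite sequence $(h_n)_{n<\omega}$. Choose a separable $M\prec\mon$ containing $a$. By Ramsey's theorem and compactness, we may assume that $(h_n)$ is indiscernible over $M$. For $t\in\mathbb{R}$, let
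$$f_t=\Ad(e^{it(h_1-h_0)})|_M,$$
where exponentials are taken in the unitization if necessary. These maps are restrictions of automorphisms of $\mon$, so they are elementary embeddings. The derivative of $f_t(a)$ at $t=0$ is $i[h_1-h_0,a]\neq0$, so the $f_t$ are not all equal. We show that they are all linked; Corollary~\ref{cor-linked} then finishes the proof.

For $\delta>0$, the embeddings $g_n=\Ad(e^{i\delta h_n})|_M$ form an indiscernible sequence, and $\|g_0(b)-g_1(b)\|\le4\delta$ for every contraction $b\in M$. Since $h_0$ and $h_1$ commute, the automorphism $\Ad(e^{it(h_1-h_0)}e^{-i\delta h_0})$ takes $(g_0,g_1)$ to $(f_t,f_{t+\delta})$. So, given $\bar b$ and $\eps$, every pair $(f_t,f_{t+\delta})$ is a $(\bar b,\eps)$-step once $\delta$ is small enough.
\end{proof}

\begin{thm}\label{thm-cstar}
Let $A$ be a $C^\ast$-algebra. If $\Mod(\Th(A))$ is finitely concrete, then $A$ is the direct sum of a commutative algebra and a finite-dimensional algebra. Conversely, if $A$ is such a sum, and is unital of real rank zero, then $\Mod(\Th(A))$ is equivalent to an AEC.
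\end{thm}
\begin{proof}
Write $J(A)$ for the closed ideal generated by commutators. Suppose that $A$ has, up to equivalence, only finitely many irreducible representations of dimension greater than $1$, all of them finite-dimensional. Their sum is faithful on $J(A)$. So $J(A)$ is finite-dimensional, hence unital, and $A\cong J(A)\oplus A/J(A)$ has the stated form.

Otherwise, for each $k$, we can find a finite sum $\pi$ of inequivalent irreducible representations, and orthonormal vectors $\xi_1,\eta_1,\dots,\xi_k,\eta_k$, with each pair $\xi_n,\eta_n$ in a single summand. By Kadison's transitivity theorem \cite[2.8.3]{Dix}, there are self-adjoint $a,b\in A$ with
$$\pi(a)\xi_n=\eta_n,\qquad\pi(a)\eta_n=\xi_n,\qquad\pi(b)\xi_n=n\xi_n,\qquad\pi(b)\eta_n=0.$$
Truncating by functional calculus, we may assume that $a$ is a contraction. Let $h_n=\chi_n(b)$, where $\chi_n:\mathbb{R}\to[0,1]$ is continuous, equals $1$ at $n$, and vanishes at all other integers. Then $\pi([h_m-h_n,a])\eta_m=\xi_m$ for $m\neq n$. Lemma~\ref{lem-inner} applies with $c=1$, and the first assertion follows.

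For the converse, let $B$ be elementarily equivalent to $A$. By the Keisler--Shelah theorem, $A$ and $B$ have isomorphic ultrapowers. Hence $J(B)$ is finite-dimensional and isomorphic to $J(A)$, and $B=J(B)\oplus C(Y)$. Real rank zero is axiomatizable \cite{FHL}, so $Y$ is totally disconnected. Associate with $B$ the discrete two-sorted structure formed by the complex $\ast$-algebra $J(B)$ and the Boolean algebra of clopen subsets of $Y$. A unital embedding $B\to B'$ between such algebras maps $J(B)$ onto $J(B')$. By Stone duality, these embeddings therefore correspond exactly to the embeddings of the discrete structures. Directed colimits correspond to unions, since close commuting projections are equal. Declare a substructure strong if it corresponds to an elementary embedding. The AEC axioms then follow from coherence of elementary embeddings, the elementary chain theorem, and the L\"owenheim--Skolem theorem.
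\end{proof}

\begin{thm}\label{thm-vn}
For a tracial von Neumann algebra $A$, the following are equivalent:
\begin{enumerate}
\item $\Mod(\Th(A))$ is equivalent to an AEC;
\item $\Mod(\Th(A))$ is finitely concrete;
\item $A$ is atomic, that is, a direct sum of matrix algebras.
\end{enumerate}
\end{thm}
\begin{proof}
Every AEC is finitely concrete, so (1) implies (2). If $A$ is atomic, its operator norm balls are compact in the $2$-norm. Then $A$ is the only model of its theory up to isomorphism, and every elementary embedding is onto. The copies of $A$, viewed as discrete structures with predicates for the values of the trace and ordered by equality, form an AEC. So (3) implies (1).

Suppose that $A$ is not atomic, and write $A=A_0\oplus A_1$ with $A_0$ atomic and $A_1\neq0$ diffuse. Assume first that $A_1$ is not abelian. A maximal abelian subalgebra $D$ of $A_1$ is diffuse and contains a noncentral projection $p$. Choose a nonzero contraction $a\in pA(1-p)$. Choose also a Rademacher sequence in $pD$, so that the $h_n$ are self-adjoint, $h_n^2=p$, and $h_n\to0$ weakly. Then $[h_n,a]=h_na$, and
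$$\|[h_m-h_n,a]\|^2=2\|a\|^2-2\tau(a^\ast h_mh_na).$$
For fixed $m$, the last term tends to $0$ as $n\to\infty$. After passing to a subsequence, Lemma~\ref{lem-inner} applies with $c=\|a\|$.

Now assume that $A_1$ is abelian, and let $\ck$ be the class of diffuse abelian tracial von Neumann algebras. By Theorem~\ref{thm-trivial}, $\ck$ is not finitely concrete. Its theory is complete and all its embeddings are elementary, as for atomless probability algebras \cite[\S16]{BBHU}. Direct sums with fixed weights commute with ultrapowers, so by the Keisler--Shelah theorem they preserve elementary equivalence and elementary embeddings. Thus $D\mapsto A_0\oplus D$, with the weights of $A$, is a faithful finitary functor $\ck\to\Mod(\Th(A))$. A faithful finitary functor from $\Mod(\Th(A))$ to $\Set$ would compose with it to make $\ck$ finitely concrete. So (2) fails in this case as well.
\end{proof}

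\begin{remark}
In the last two theorems, finite concreteness and being an AEC coincide wherever we have decided them. For a general theory, Theorem~\ref{thm-crit} decides only the former, and we do not claim that it implies the latter. We also leave open which commutative $C^\ast$-algebras of positive real rank have finitely concrete theories. Finally, the proof of Theorem~\ref{thm-main} uses countability of the signature, since it builds a chain rather than a general directed system.
\end{remark}

\end{document}
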